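\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Exp}[1]{\mathbb{E}\left[#1\right]}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}

\begin{document}

\title{The size of the giant joint component\\ via independent thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given independent red and blue binomial random graphs on the same $n$ vertices, a joint component is a maximal vertex set that induces a connected graph in each colour. We give a short proof of the theorem of Jerrum and Makai on the size and uniqueness of the giant joint component. The proof rests on an exact identity: the distribution of the joint component of a vertex is unchanged when the edges are replaced by two independent geometric thresholds at each vertex. The theorem then follows from a binomial tail bound, Harris's Lemma and the classical result on the giant component of a single random graph.
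\end{abstract}

\maketitle

\section{Introduction}

A network with two kinds of link can be described by a \emph{double graph}, that is, a red graph $G_1$ and a blue graph $G_2$ on a common vertex set $V=[n]$. A \emph{joint component} is a maximal set $S\subseteq V$ for which the induced subgraphs $G_1[S]$ and $G_2[S]$ are both connected. If two intersecting sets are connected in both colours then so is their union, so each vertex $v$ lies in exactly one joint component, which we call $J(v)$. We work with the random double graph $G(n,\la_1/n,\la_2/n)$. Here $\la_1,\la_2>0$ are constants, and $G_1,G_2$ are independent binomial random graphs with edge probabilities $p_i=\la_i/n$.

A single binomial random graph acquires a giant component when its average degree passes~$1$, and the proportion of vertices in that component grows continuously from zero~\cite{ER}. The largest joint component behaves differently, as its proportion jumps. This was predicted by Buldyrev, Parshani, Paul, Stanley and Havlin~\cite{BPPSH}, and a more direct heuristic was given by Son, Bizhani, Christensen, Grassberger and Paczuski~\cite{SBCGP}. Molloy~\cite{Molloy} proved the prediction for $\la_1=\la_2$ by analysing a process that repeatedly strips away small red and blue components. Jerrum and Makai~\cite{JM} proved it for general $\la_1,\la_2$ by adapting Riordan's branching process approach to the $k$-core~\cite{Riordan}. They construct recursively robust events in a two-coloured branching process, transfer them to a double graph conditioned to have large girth, rule out components of intermediate size, and finish by sprinkling.

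In this paper we give a proof that needs none of these steps, and no estimate on the progress of a stripping process. We start from a device from the theory of epidemics, due to Sellke~\cite{Sellke} and, in the chain-binomial setting, Scalia-Tomba~\cite{ST}, which replaces contacts between individuals by independent individual thresholds. Janson, {\L}uczak, Turova and Vallier~\cite{JLTV} used it to study bootstrap percolation on a binomial random graph. It is well known that such thresholds reproduce the component of a vertex in one random graph. Our observation, which appears to be new, is that they also reproduce its \emph{joint} component exactly.

To state the theorem, put
\[
f_i(x)=1-e^{-\la_i x}\qquad\text{and}\qquad f(x)=f_1(x)f_2(x).
\]
Let $\beta=\beta(\la_1,\la_2)$ be the largest solution of $f(x)=x$ in $[0,1]$, and write $C$ for the critical curve $\partial\{(\la_1,\la_2):\beta(\la_1,\la_2)=0\}$. Let $L_1\ge L_2$ be the sizes of the two largest joint components, with $L_2=0$ if there is only one. We write $o_p(n)$ for a quantity whose ratio to $n$ tends to $0$ in probability, and whp for `with probability tending to $1$'.

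\begin{theorem}[Jerrum and Makai {\cite[Theorem~1]{JM}}]\label{thm:main}
Let $(\la_1,\la_2)\in(\mathbb{R}^+)^2\setminus C$. Then in $G(n,\la_1/n,\la_2/n)$, as $n\to\infty$,
\[
L_1=\beta(\la_1,\la_2)\,n+o_p(n)\qquad\text{and}\qquad L_2=o_p(n).
\]
In particular, if $\beta(\la_1,\la_2)>0$ then whp there is exactly one giant joint component.
\end{theorem}

\subsection{Proof outline}

When the component of a vertex is explored in a binomial random graph, each other vertex waits a geometric number of steps before it is reached. This waiting time is its threshold. By exploring the smallest set first, we see that a single family of thresholds describes the components of the starting vertex in a whole chain of nested vertex sets (Lemma~\ref{lem:chain}). The joint component can be computed by looking only at such a chain, so it has the same distribution as its counterpart for thresholds (Lemma~\ref{lem:identity}).

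The function $f$ now appears directly, since about $f(x)n$ vertices have both thresholds at most~$xn$. If $f(x)<x$, there are too few of them to form a joint component of size $xn$. Applied with two starting vertices, this gives the upper bound and uniqueness together. If $f(x)>x$, these vertices themselves form a candidate set, and checking that it is `connected' in a given colour is a question about an ordinary giant component.

We use three classical results.
\begin{itemize}
\item \emph{Hoeffding's inequality}~\cite{Hoeffding}. If $X$ is a sum of $n$ independent indicator variables and $\delta>0$, then $\Prob{X\ge\Exp{X}+\delta n}\le e^{-2\delta^2n}$.
\item \emph{Harris's Lemma}~\cite{Harris}. If $\mathcal{E}_1,\mathcal{E}_2$ are increasing events determined by finitely many independent coin tosses, then $\Prob{\mathcal{E}_1\cap\mathcal{E}_2}\ge\Prob{\mathcal{E}_1}\Prob{\mathcal{E}_2}$.
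\item \emph{The Erd\H{o}s--R\'enyi theorem} (\cite{ER}, see also \cite[Theorem~5.4]{JLR}). For fixed $c>1$, the largest component of $G(m,c/m)$ has $\rho(c)m+o_p(m)$ vertices, where $\rho(c)$ is the positive solution of $\rho=1-e^{-c\rho}$.
\end{itemize}

\subsection{Organisation of the paper}

The lower bound in Theorem~\ref{thm:main} comes from the following estimate for a single vertex.

\begin{proposition}\label{prop:lower}
Fix $x\in(0,1)$ with $f(x)>x$. Then $\Prob{|J(v)|>xn}\ge f(x)-o(1)$ for each $v\in V$.
\end{proposition}

Section~\ref{sec:threshold} defines and analyses the threshold process. Section~\ref{sec:transfer} relates it to the double graph and proves Proposition~\ref{prop:lower}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{A threshold process}\label{sec:threshold}

We begin with the sign of $f(x)-x$ near $\beta$. This is the only place where the curve $C$ plays a role.

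\begin{lemma}\label{lem:sign}
We have $f(x)<x$ for $\beta<x\le1$. If $(\la_1,\la_2)\notin C$ and $\beta>0$, then $f(x)>x$ for all $x<\beta$ sufficiently close to $\beta$.
\end{lemma}

\begin{proof}
The first statement holds because $f(1)<1$ and $f$ has no fixed point in $(\beta,1]$.

In the second, $(\la_1,\la_2)$ lies outside the closure of the zero-set of $\beta$, so $b=\beta(s\la_1,s\la_2)$ is positive for some $s\in(0,1)$. Then $f(sb)=b>sb$, which forces $sb<\beta$. The function $g(u)=\log f(e^u)-u$ has derivative
\[
g'(u)=\frac{\la_1e^u}{\exp(\la_1e^u)-1}+\frac{\la_2e^u}{\exp(\la_2e^u)-1}-1 .
\]
As $z/(e^z-1)$ is decreasing, $g$ is concave. Since $g(\log(sb))>0=g(\log\beta)$, it follows that $f(x)>x$ for $sb<x<\beta$.
\end{proof}

Fix a non-empty set $R\subseteq V$ of \emph{roots}. For each colour $i\in\{1,2\}$, give each vertex $v\notin R$ a sequence of coins with success probability $p_i$, all coins being independent. The \emph{threshold} $t_i(v)\in\{1,2,\dots\}$ is the position of the first success. For $v\in R$ set $t_i(v)=0$. Write $W_i(k)=\{v\in V:t_i(v)\le k\}$. For $v\notin R$ we have, uniformly over integers $0\le k\le n$,
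\begin{equation}\label{eq:W}
\Prob{v\in W_i(k)}=1-(1-p_i)^k=f_i(k/n)+o(1).
\end{equation}

Given $R\subseteq S\subseteq V$, we grow a set $A$ as follows. Start with $A=R$, and as long as some $v\in S\setminus A$ has $t_i(v)\le|A|$, add such a vertex to $A$. Call the final set $K_i^*(S)$. It does not depend on the order of the additions: no run can leave the final set $A'$ of another run, because the first vertex added outside $A'$ would have $t_i(v)\le|A'|$. If $S$ is enlarged or thresholds are lowered, then every legal sequence of additions remains legal, so $K_i^*(S)$ can only grow.

Call $S$ \emph{stable} if $K_1^*(S)=K_2^*(S)=S$, and define
\begin{equation}\label{eq:strip}
S_0^*=V,\qquad S_{j+1}^*=K_1^*(S_j^*)\cap K_2^*(S_j^*),\qquad J_R^*=S_n^*.
\end{equation}
The sets $S_j^*$ decrease until a stable set is reached, which takes at most $n$ steps. By monotonicity and induction, each $S_j^*$ contains every stable set. Hence $J_R^*$ is the largest stable set. The next two lemmas bound its size from above and from below.

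\begin{lemma}\label{lem:upper}
Fix $\eps>0$. If $|R|\le2$, then $\Prob{|J_R^*|\ge(\beta+\eps)n}\le e^{-\Omega(n)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sign} and compactness, there is a $\delta>0$ such that $f(x)\le x-2\delta$ whenever $\beta+\eps\le x\le1$. Let $(\beta+\eps)n\le k\le n$. All thresholds in a stable set of size $k$ are at most $k$, so $|J_R^*|=k$ implies $|W_1(k)\cap W_2(k)|\ge k$. The size of this intersection is a sum of $n$ independent indicators. By~\eqref{eq:W} its mean is $f(k/n)n+o(n)$, which is at most $k-\delta n$ for large~$n$. Hoeffding's inequality gives $\Prob{|J_R^*|=k}\le e^{-2\delta^2n}$, and we sum over~$k$.
\end{proof}

\begin{lemma}\label{lem:product}
For every integer $0\le k\le n$, writing $W_i=W_i(k)$, we have
\[
\Prob{|J_R^*|>k}\ge\Prob{|K_1^*(W_2)|>k}\,\Prob{|K_2^*(W_1)|>k}.
\]
\end{lemma}

\begin{proof}
Suppose that both events on the right occur, and let $W=W_1\cap W_2$. Grow $K_1^*(W_2)$, pausing as soon as $|A|>k$. Every vertex added so far has red threshold at most $k$, so $A\subseteq W$. Every remaining vertex of $W$ has red threshold at most $k<|A|$, and can now be added. Thus $|W|>k$ and $K_1^*(W)=W$. In the same way $K_2^*(W)=W$. So $W$ is stable, and $|J_R^*|\ge|W|>k$.

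The two events depend only on the first $n$ coins of each sequence. They are increasing, because turning a failure into a success can only lower a threshold and enlarge $W_1$ or $W_2$. The inequality now follows from Harris's Lemma.
\end{proof}

\section{From the threshold process to random graphs}\label{sec:transfer}

We now make the corresponding definitions in the double graph. For $R\subseteq S\subseteq V$, let $K_i(S)$ be the union of the components of $G_i[S]$ that meet $R$. Define $S_j$ and $J_R$ by~\eqref{eq:strip} with the stars removed. Since $K_i(S)$ is monotone in $S$, we find as before that $J_R$ is the largest set $S\supseteq R$ with $K_1(S)=K_2(S)=S$. In particular,
\begin{equation}\label{eq:roots}
J_{\{v\}}=J(v)\qquad\text{and}\qquad J_{\{u,v\}}\supseteq J(u)\cup J(v).
\end{equation}

For $\ell=1$ the following lemma is the classical threshold construction~\cite{Sellke,ST}. The usual proof extends to any chain of sets.

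\begin{lemma}\label{lem:chain}
Fix a colour $i$ and deterministic sets $R\subseteq T_1\subseteq\dots\subseteq T_\ell\subseteq V$. Then the sequences $(K_i(T_1),\dots,K_i(T_\ell))$ and $(K_i^*(T_1),\dots,K_i^*(T_\ell))$ have the same distribution.
\end{lemma}

\begin{proof}
We run an exploration in each model. At the start, only the roots are \emph{reached} and no vertex is \emph{processed}. There are $\ell$ stages. In stage $j$, as long as $T_j$ contains a reached but unprocessed vertex, we process the least such vertex $u$, as follows.
\begin{itemize}
\item In the graph, we expose in $G_i$ the pairs $uw$ for all unreached $w\in V$, including those outside $T_j$. The vertex $w$ becomes reached if $uw$ is an edge.
\item In the threshold process, each unreached $w\in V$ tosses its next coin of colour $i$. The vertex $w$ becomes reached if the toss is a success.
\end{itemize}
No pair and no coin is examined twice. So in both models, whatever has happened before, a step reaches each unreached vertex independently with probability~$p_i$. The two explorations therefore have the same distribution.

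Let $A_j$ be the set of all vertices processed by the end of stage $j$. As the sets are nested, $R\subseteq A_j\subseteq T_j$. It remains to identify $A_j$ in each model.

In the graph, a non-root vertex is reached exactly when it has a processed neighbour. Thus each vertex of $A_j\setminus R$ has a neighbour processed before it, and no vertex of $T_j\setminus A_j$ has a neighbour in~$A_j$. Hence $A_j=K_i(T_j)$.

In the threshold process, a vertex is reached exactly when its threshold is at most the number of processed vertices. Thus the threshold of each vertex of $A_j$ is at most the number of vertices processed before it, and no vertex of $T_j\setminus A_j$ has threshold at most~$|A_j|$. Hence $A_j=K_i^*(T_j)$.
\end{proof}

The chain that defines $J_R$ is random and depends on both colours. We deal with this by considering its possible values one at a time.

\begin{lemma}\label{lem:identity}
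The random sets $J_R$ and $J_R^*$ have the same distribution.
\end{lemma}

\begin{proof}
Fix deterministic sets $V=T_0\supseteq T_1\supseteq\dots\supseteq T_n\supseteq R$. We have $(S_0,\dots,S_n)=(T_0,\dots,T_n)$ if and only if
\[
K_1(T_j)\cap K_2(T_j)=T_{j+1}\qquad\text{for all }0\le j<n,
\]
and the same equivalence holds with stars. The displayed event involves $K_1$ and $K_2$ only on a fixed chain. By Lemma~\ref{lem:chain}, applied to this chain in increasing order, and by the independence of the two colours, it has the same probability in both models. So $(S_0,\dots,S_n)$ and $(S_0^*,\dots,S_n^*)$ have the same distribution, and so do their last terms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take $R=\{v\}$, $k=\lfloor xn\rfloor$ and $W_i=W_i(k)$. By \eqref{eq:roots} and Lemmas~\ref{lem:identity} and~\ref{lem:product}, it is enough to prove that
\begin{equation}\label{eq:onecolour}
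\Prob{|K_1^*(W_2)|>xn}\ge f_1(x)-o(1),
\end{equation}
as the same argument applies with the colours exchanged.

Put $y=f_1(x)$. Since $yf_2(x)>x$, we can fix $a<f_2(x)$ with $ay>x$. Let $m=\lceil an\rceil$ and $c=\la_1a$. Then
\[
1-e^{-cy}>1-e^{-\la_1x}=y>0,
\]
which implies $c>1$ and $y<\rho(c)$. By the Erd\H{o}s--R\'enyi theorem, whp $G(m,c/m)$ has a component with more than $ym>xn$ vertices. By symmetry, a given vertex lies in such a component with probability at least $y-o(1)$.

By \eqref{eq:W} and the law of large numbers, whp $|W_2|\ge m$. Condition on any such value of $W_2$, which does not affect the red thresholds. By Lemma~\ref{lem:chain} with $\ell=1$, the set $K_1^*(W_2)$ is then distributed as the component of $v$ in a binomial random graph with at least $m$ vertices and edge probability $\la_1/n\ge c/m$. Adding vertices and edges can only enlarge the component of $v$, so \eqref{eq:onecolour} follows.
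\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eps>0$. By Lemmas~\ref{lem:upper} and~\ref{lem:identity} and a union bound, whp $|J_{\{u,v\}}|<(\beta+\eps)n$ for all pairs of vertices $u,v$. Choosing $u$ and $v$ in the two largest joint components and using~\eqref{eq:roots}, we see that whp
\begin{equation}\label{eq:sum}
L_1+L_2<(\beta+\eps)n.
\end{equation}
This proves the theorem when $\beta=0$. When $\beta>0$, both assertions will follow once we show that whp $L_1>(\beta-\eps)n$, for every $\eps>0$.

Put $x=\beta-\eps$. By Lemma~\ref{lem:sign}, for all sufficiently small $\eps$ we have $f(x)>x$ and $2x>\beta+\eps$. Let $Z$ count the vertices $v$ with $|J(v)|>xn$. When \eqref{eq:sum} holds, at most one joint component has more than $xn$ vertices, so $Z<(\beta+\eps)n$. Also, $Z=0$ unless $L_1>xn$. Together with Proposition~\ref{prop:lower}, this gives
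\[
(x-o(1))\,n\le\Exp{Z}\le(\beta+\eps)\,n\,\Prob{L_1>xn}+o(n),
\]
and therefore
\[
\liminf_{n\to\infty}\Prob{L_1>(\beta-\eps)n}\ge\frac{\beta-\eps}{\beta+\eps}.
\]
As $\eps$ decreases to $0$, the left side cannot increase, while the right side tends to $1$. Hence the left side equals $1$ for every $\eps>0$.
\end{proof}

The same proof works for any fixed number $r\ge2$ of colours, an extension stated by Molloy~\cite{Molloy}. One takes $f=f_1\cdots f_r$ and intersects over all colours in~\eqref{eq:strip} and Lemma~\ref{lem:upper}. In Lemma~\ref{lem:product} the factor for colour $i$ concerns $K_i^*\bigl(\bigcap_{j\ne i}W_j\bigr)$, and in the proof of Proposition~\ref{prop:lower} the product $f_2(x)\cdots f_r(x)$ takes the place of $f_2(x)$.

\begin{thebibliography}{99}

\bibitem{BPPSH}
S.~V. Buldyrev, R.~Parshani, G.~Paul, H.~E. Stanley and S.~Havlin.
Catastrophic cascade of failures in interdependent networks.
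\emph{Nature}, 464:1025--1028, 2010.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi.
On the evolution of random graphs.
\emph{Publ. Math. Inst. Hungar. Acad. Sci.}, 5:17--61, 1960.

\bibitem{Harris}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak and A.~Ruci\'nski.
\emph{Random Graphs}.
Wiley, New York, 2000.

\bibitem{JLTV}
S.~Janson, T.~{\L}uczak, T.~Turova and T.~Vallier.
Bootstrap percolation on the random graph $G_{n,p}$.
\emph{Ann. Appl. Probab.}, 22(5):1989--2047, 2012.

\bibitem{JM}
M.~Jerrum and T.~Makai.
The size of the giant joint component in a binomial random double graph.
\emph{Electron. J. Combin.}, 28(1):P1.33, 2021. arXiv:1906.09977.

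\bibitem{Molloy}
M.~Molloy.
Sets that are connected in two random graphs.
\emph{Random Structures Algorithms}, 45(3):498--512, 2014.

\bibitem{Riordan}
O.~Riordan.
The $k$-core and branching processes.
\emph{Combin. Probab. Comput.}, 17(1):111--136, 2008.

\bibitem{ST}
G.~Scalia-Tomba.
Asymptotic final-size distribution for some chain-binomial processes.
\emph{Adv. in Appl. Probab.}, 17(3):477--495, 1985.

\bibitem{Sellke}
T.~Sellke.
On the asymptotic distribution of the size of a stochastic epidemic.
\emph{J. Appl. Probab.}, 20(2):390--394, 1983.

\bibitem{SBCGP}
S.-W. Son, G.~Bizhani, C.~Christensen, P.~Grassberger and M.~Paczuski.
Percolation theory on interdependent networks based on epidemic spreading.
\emph{Europhys. Lett.}, 97:16006, 2012. arXiv:1109.4447.

\end{thebibliography}

\end{document}
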